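# An integrable lattice Lagrangian attached to a smooth plane quartic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue, Ferapontov and Pavlov found the four integrable Lagrangian densities of the form $f(u_{xy},u_{xt},u_{yt})$ and constructed their dispersive deformations. In all four cases the characteristic quartic is rational. We construct an integrable dispersive Lagrangian for every smooth plane quartic. It is defined on $\mathbb Z^3$, and its density is the complex volume of a chain ending on a deformed theta divisor. We prove that its Euler–Lagrange equation has a Lax representation, in formal series, and $N$-soliton solutions for all $N$. The dispersionless limit is a second-order Lagrangian in the full Hessian, given by the Abel–Jacobi integral of the Ceresa cycle. When the quartic acquires three nodes, the equation becomes the fully discrete Darboux equation, which is the generic case of the classification above.

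## 1 Introduction and summary of the main results

Generic integrable Lagrangians in three dimensions tend to be transcendental. For first-order densities the generic example is an automorphic function [4, 5]. The study of second-order Lagrangians

$$\int f(u_{xx},u_{xy},u_{yy},u_{xt},u_{yt},u_{tt})\,dx\,dy\,dt \tag{1}$$

was begun in [3], where the construction of their integrable dispersive deformations is described as largely open. The subclass $f(u_{xy},u_{xt},u_{yt})$ was settled in [1]. It contains four integrable types, and each deforms to a version of the Darboux system [2]. The generic type, Case 4, involves the Lobachevsky function. Its deformation is the fully discrete Darboux system, with a dilogarithmic Lagrangian. For every density in this subclass the characteristic quartic is singular at the three coordinate points.

Here we treat smooth quartics. Let $C$ be one, and let $B$ be its period matrix, with $\operatorname{Re}B<0$. Put

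$$M=\mathbb C^3/2\pi \mathrm i\mathbb Z^3,\qquad J=M/B\mathbb Z^3,\qquad \Omega=dp_1\wedge dp_2\wedge dp_3 .$$

A hat denotes the preimage in $M$ of a subset or chain in $J$, and $\triangle_j$ denotes the unit forward difference. To a function $u$ on $\mathbb Z^3$ we attach

$$T_u(p)=\sum_{n\in\mathbb Z^3}e^{u(n)+n\cdot p},\qquad X_u=\{T_u=0\}\subset M. \tag{2}$$

The residue form $\omega_u$ on $X_u$ is defined by $\Omega=dT_u\wedge\omega_u$.

For $u_0(n)=\frac12 n\cdot Bn$, the series (2) is the Riemann theta function $\theta$. Its divisor $\Theta\subset J$ contains a copy $C^+$ of $C$ and the opposite curve $C^-=-C^+$. The Ceresa cycle $C^+-C^-$ bounds a 3-chain $\Gamma$ in $J$. We write $\hat C$ for $\hat C^+$.

In Section 2 we construct a map $\phi_u:M\to M$ taking $\hat\Theta$ into $X_u$. Using a partition of unity $\eta_m$, $m\in\mathbb Z^3$, we define the density

$$F(m)=\frac{\mathrm i}{4\pi}\int_{\hat\Gamma}\eta_m\,\phi_u^*\Omega . \tag{3}$$

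**Theorem 1.** *Let $C$ be any smooth plane quartic. Formula (3) defines a translation-invariant Lagrangian $\sum_mF(m)$ for all $u$ whose second differences are uniformly close to $B$. It has the following properties.*

*(a) Its Euler–Lagrange equation is*

$$E(n):=\frac1{2\pi \mathrm i}\int_{\hat C}\phi_u^*\big(e^{u(n)+n\cdot p}\,\omega_u\big)=0. \tag{4}$$

*(b) In the class of formal series of Section 3.1, equation (4) is equivalent to the compatibility of a linear difference system with spectral curve $C$. It admits Darboux transformations and $N$-soliton solutions for every $N$. Its dispersion relation is the surface $C-C\subset J$.*

*(c) Its dispersionless limit is a Lagrangian (1) with density*

$$f(B)=\frac{\mathrm i}{4\pi}\int_\Gamma\Omega , \tag{5}$$

*where the Hessian of $u$ is substituted for the period matrix $B$. The characteristic quartic of $f$ at $B$ is $C$.*

*(d) As $C$ tends to a general trinodal quartic, the Taylor series of $E$ tends to that of the Euler–Lagrange expression of the dispersive Case 4 Lagrangian of [1].*

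Thus the generic dispersive Lagrangian of [1] is a boundary point of a larger integrable family, obtained by opening the three nodes. Part (a) is proved in Section 2, part (b) in Section 3, and parts (c), (d) in Section 4. A cohomological lemma is proved in the Appendix.

Several ingredients are known.

- The function (5) is the Ceresa potential of Hodge theory. That its second derivatives give the equation of $C$ is a theorem of Collino and Pirola [6]; see also [7, 8].
- Chain integrals whose critical sets are Noether–Lefschetz loci appear in [9]. Our obstruction argument is modelled on Bloch's semiregularity [10].
- Series like (2) occur as nonperturbative partition functions [11]. Dispersionless hierarchies on curves of positive genus are treated in [12, 13].
- The description of the discrete Darboux system by minors, used in Section 4.2, is in the spirit of [14, 15].

To our knowledge, the lattice Lagrangian (3) and its integrability are new.

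## 2 Construction of the Lagrangian

### 2.1 The theta divisor

Fix $o\in C$ and let $A$ be the Abel map, with $A(o)=0$. Let $\Sigma\subset M$ be the preimage of $A(C)$. Recall that

$$\theta(p-Bm)=e^{-\frac12m\cdot Bm+m\cdot p}\,\theta(p),\qquad m\in\mathbb Z^3. \tag{6}$$

We use the following classical facts; see [16] and [17, Chapter 11].

**(F1)** The surface $\Theta=\{A(s)+A(t)-\kappa\}$ is smooth; here $\kappa$ is the Riemann constant. Its tangent plane at the indicated point corresponds to the line $\overline{st}$ in the plane of $C$ (the tangent line if $s=t$). We take $C^+=A(C)-\kappa$.

**(F2)** For $x\neq y$, the divisor of $\theta(p+A(x)-A(y))$ on $\Theta$ is the sum of the curves $C^++A(y)$ and $C^--A(x)$.

**(F3)** Let $L_k$ be the line bundle of degree 3 on $C^+$ of which $\theta(p+k)$ is a section, and put $L=L_0$. For $k\notin\Sigma$ this section is nonzero and $(h^0,h^1)=(1,0)$. For $k\in\Sigma$ it vanishes identically and $(h^0,h^1)=(2,1)$.

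**(F4)** The surface $C-C=\{A(x)-A(y)\}$ belongs to $|2\Theta|$. It has multiplicity four at the origin, and its tangent cone there is the cone over $C$ (see [18] and [19, Section 6]).

### 2.2 The Lagrangian density

Let $u=u_0+v$ with $\sup|\triangle_i\triangle_jv|<\delta$, where $\delta$ is small. Put

$$u^m(n)=u_0(n)+v(m+n)-v(m)-n\cdot\triangle v(m).$$

This function depends only on the second differences of $v$, and $|u^m(n)-u_0(n)|\le \mathrm{const}\cdot\delta|n|^2$. Shifting the summation index in (2) gives

$$T_u(p')=e^{u(m)+m\cdot p'}\,T_{u^m}(p),\qquad p'=p-Bm-\triangle v(m). \tag{7}$$

On compact sets $T_{u^m}$ is close to $\theta$, uniformly in $m$. So $X_u$ is locally close to a translate of $\hat\Theta$.

Choose a smooth compactly supported function $\eta$ on $M$ such that the translates $\eta_m(p)=\eta(p+Bm)$ sum to 1. Choose also a smooth complex line field along $\Theta$, transversal to it. Define

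$$\phi_u(p)=p-\sum_m\eta_m(p)\,\triangle v(m)+\xi(p). \tag{8}$$

For $p\in\hat\Theta$, the vector $\xi(p)$ is the unique small vector of the line field for which $T_u(\phi_u(p))=0$. It exists by (7) and the implicit function theorem. We extend $\xi$ to $M$ using a fixed tubular retraction onto $\Theta$ and a fixed cut-off function on $J$.

By (7),

$$\phi_u(p-Bm)=\phi_{u^m}(p)-Bm-\triangle v(m). \tag{9}$$

On compact sets $\phi_{u^m}$ is $C^1$-close to the identity. Hence $T_u\circ\phi_u$ vanishes exactly on $\hat\Theta$, and does so transversally.

By (9), the density $F(m)$ in (3) is one fixed holomorphic function of $u^m$. It is therefore translation invariant and depends only on second differences. Since $\partial T_{u^m}/\partial u^m(n)$ has Gaussian decay in $n$ on compact sets,

$$|\partial F(m)/\partial u(n)|\le c_1e^{-c_2|n-m|^2}.$$

Similar bounds hold for higher derivatives. Formula (7) also shows that the forms integrated below have Gaussian decay along $\hat\Gamma$ and $\hat\Theta$. This justifies our uses of Stokes' theorem on these noncompact chains.

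### 2.3 The Euler–Lagrange equation

**Proposition 1.** *One has $\sum_m\partial F(m)/\partial u(n)=E(n)$.*

*Proof:* Let a dot denote $\partial/\partial u(n)$. Since $\Omega$ is closed, the derivative of $\phi_u^*\Omega$ is $d\,\phi_u^*(i_{\dot\phi}\Omega)$. On $\hat\Theta$, the identity $T_u\circ\phi_u=0$ gives $dT_u(\dot\phi)=-e^{u(n)+n\cdot p}$. Hence

$$\sum_m\dot F(m)=\frac1{4\pi \mathrm i}\int_{\hat C^+-\hat C^-}\phi_u^*\big(e^{u(n)+n\cdot p}\omega_u\big).$$

It remains to prove that

$$\int_{\hat C^++\hat C^-}\phi_u^*\big(e^{u(n)+n\cdot p}\omega_u\big)=0. \tag{10}$$

By (F2), $C^++C^-$ is homologous in $\Theta$ to $Y\cap\Theta$, where $Y$ is a general translate of $\Theta$. Remove from $\hat Y$ a periodic tubular neighbourhood of $\hat Y\cap\hat\Theta$. Apply Stokes' theorem on the remainder to the closed form $\phi_u^*(e^{u(n)+n\cdot p}\Omega/T_u)$. By Leray's residue formula, the boundary integral is $\pm2\pi\mathrm i$ times the left-hand side of (10). $\square$

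The auxiliary choices, including the point $o$, move the cycle in (4) by a homotopy inside $X_u$. So they do not affect $E$. Also $E[u_0]=0$, because a holomorphic 2-form vanishes on a holomorphic curve.

**Remark 1.** Suppose that $v$ is periodic under a sublattice $\Lambda$ of finite index. Then $X_u/\Lambda$ is a smooth ample divisor in the abelian threefold $M/B\Lambda$. Its holomorphic 2-forms are spanned by the $dp_i\wedge dp_j$ and the forms $\sum_{l\in n+\Lambda}e^{u(l)+l\cdot p}\omega_u$. Their periods over $\phi_u(\hat C)/\Lambda$ are $0$ and $2\pi\mathrm iE(n)$, respectively. By the Lefschetz $(1,1)$ theorem, (4) holds exactly when the class of this cycle is algebraic.

## 3 Lax representation

### 3.1 Formal solutions

Let $\mathcal E$ be the algebra of exponential polynomials on $\mathbb Z^3$, that is, of finite sums of terms $P(n)e^{k\cdot n}$ with $P$ a polynomial. In this section $v\in h\mathcal E[[h]]$, where $h$ is a formal parameter.

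The Taylor coefficients of $E$ at $u_0$ are multilinear forms with kernels of Gaussian decay. So $E[u]$ is a well-defined element of $\mathcal E[[h]]$. This class contains soliton expansions. It also contains the long-wave expansions $u=\epsilon^{-2}U(\epsilon n)$, where $h=\epsilon$ and $U=\frac12x\cdot Bx+O(x^3)$ is a formal power series.

For $g\in\mathcal E[[h]]$ put

$$T[g](p)=\sum_ng(n)\,e^{u_0(n)+n\cdot p}.$$

Then $T_u=T[e^v]$ and $T[e^{k\cdot n}]=\theta(p+k)$.

We regard bundles on $C$ as $\mathbb Z^3$-equivariant bundles on $\hat C$. Sections of $L$ are then functions on $\hat C$, with the action twisted by the multiplier in (6).

Call a smooth section on $\hat C$ *finite* if its translates span a finite-dimensional space. Products and derivatives of finite sections are finite. For $g\in\mathcal E$, the restriction $T[g]|_{\hat C}$ is a finite section of $L$. Finite sections of $L^{-1}$ have Gaussian decay.

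A finite section is a sum of generalised eigensections, with exponents $k\in M$. Let $\mathcal O_k=L_k\otimes L^{-1}$. If a bundle $V$ has a nonzero finite holomorphic section of exponent $k$, then it has a holomorphic eigensection, so $H^0(C,V\otimes\mathcal O_k)\ne0$. In particular, a line bundle of negative degree has no nonzero finite holomorphic sections.

**Lemma.** *(a) Every finite holomorphic section of $L$ equals $T[g]|_{\hat C}$ for some $g\in\mathcal E$.*

*(b) Let $\alpha$ be a finite $L^{-1}$-valued $(1,1)$-form such that $\int_{\hat C}e^{u_0(n)+n\cdot p}\alpha=0$ for all $n$. Then $\alpha=\bar\partial\beta$ for a finite $L^{-1}$-valued $(1,0)$-form $\beta$.*

The proof is given in the Appendix.

A *formal map* is a series $\iota=\iota_0+\sum_{j\ge1}h^j\iota_j$, where $\iota_0$ is the inclusion of $\hat C$ and the $\iota_j:\hat C\to\mathbb C^3$ are finite. It is a map *into $X_u$* if $T_u\circ\iota=0$.

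Fix a smooth section $\nu$ of $\mathbb C^3\otimes L^{-1}$ on $C$ with $d\theta(\nu)=1$. Any formal map can be corrected along $\nu$, order by order, to a map into $X_u$. For such a map, $\iota^*\omega_u$ is a series of finite $L^{-1}$-valued 2-forms, and

$$E(n)=\frac1{2\pi \mathrm i}\int_{\hat C}e^{u(n)+n\cdot\iota}\,\iota^*\omega_u . \tag{11}$$

Indeed, (11) holds for the Taylor series of $\phi_u|_{\hat C}$, which is a formal map by (9). Any two maps into $X_u$ are joined by a family of such maps: interpolate linearly and correct along $\nu$. Stokes' theorem then gives (11) in general.

We call a map $\iota$ into $X_u$ a *formal curve* if $\iota^*\omega_u=0$. Since $\omega_u$ is nondegenerate, this means that $\bar\partial\iota=\mu\,\partial\iota$ for a formal Beltrami coefficient $\mu=O(h)$.

### 3.2 The linear system

Fix six points $s_1,\dots,s_6\in\hat C$ with distinct images in $C$. Introduce auxiliary fields

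$$P_a(m)=s_a-Bm+O(h),\qquad a=1,\dots,6,$$

whose corrections lie in $h\mathcal E^3[[h]]$. Consider the linear difference equations

$$\sum_{n\in\mathbb Z^3}e^{u(m+n)-u(m)+n\cdot P_a(m)}\,\psi(m+n)=0,\qquad a=1,\dots,6. \tag{12}$$

Equivalently, $T[e^v\psi]$ vanishes at all the points $P_a(m)$. At $h=0$ the system has constant coefficients, and by (F3) it is solved by $e^{k\cdot n}$ for every $k\in\Sigma$.

We call (12) *compatible* if each of these solutions extends to a solution $\psi_k=e^{k\cdot n}+O(h)$ in $\mathcal E[[h]]$, with $\psi_0=1$. The point $k\in\Sigma$ is the spectral parameter.

**Theorem 2.** *The following are equivalent:*

*(i) $u$ satisfies (4);*

*(ii) $X_u$ contains a formal curve;*

*(iii) system (12) is compatible for some $P_a$.*

*Moreover, if $\psi=O(h)$ solves a compatible system (12), then $u+\ln(1+\psi)$ also satisfies (4).*

*Proof:* (ii)⇒(i). This follows from (11).

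(i)⇒(ii). Let $\iota$ be a map into $X_u$ with $\iota^*\omega_u=h^N\alpha+O(h^{N+1})$. Any map into $X_u$ has this form with $N=1$. The coefficient of $h^N$ in (11) shows that $\alpha$ satisfies the hypothesis of Lemma (b). Hence $\alpha=\bar\partial\beta=d\beta$.

Contraction with $\omega_{u_0}$ maps $T\Theta|_C$ onto $K_C\otimes L^{-1}$. A smooth splitting of this map gives a finite vector field $\xi$ along $\hat C$, tangent to $\hat\Theta$, with $\iota_0^*(i_\xi\omega_{u_0})=-\beta$.

Replace $\iota$ by $\iota+h^N\xi$ and correct the higher terms along $\nu$. By Cartan's formula the new map satisfies $\iota^*\omega_u=O(h^{N+1})$. The process converges $h$-adically to a formal curve.

(ii)⇒(iii). Let $\iota$ be a formal curve and put $P_a(m)=\iota(s_a-Bm)$. It suffices to find $g=e^{k\cdot n}+O(h)$ with $T[g]\circ\iota=0$, since then $\psi_k=e^{-v}g$ solves (12). For $k=0$ take $g=e^v$.

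In general, start from $g=e^{k\cdot n}$ and suppose that $T[g]\circ\iota=h^N\rho+O(h^{N+1})$ with $N\ge1$. The left-hand side is annihilated by $\bar\partial-\mu\partial$, so $\rho$ is holomorphic. By Lemma (a), $\rho=T[g']|_{\hat C}$ for some $g'\in\mathcal E$. Replace $g$ by $g-h^Ng'$ and continue.

(iii)⇒(ii). Take three non-collinear points $t_1=o,t_2,t_3$ of $C$. Let $k_i\in\Sigma$ lie over $A(t_i)$, with $k_1=0$. Put $T_i=T[e^v\psi_{k_i}]$, so that $T_1=T_u$.

By (F1), at the point $s\in C^+$ the differential $d\theta(p+k_i)$ is an equation of the line $\overline{st_i}$. These three lines pass through $s$ and do not all coincide. The three differentials therefore define an exact sequence

$$0\to\mathcal N\to L_{k_1}\oplus L_{k_2}\oplus L_{k_3}\to\mathcal Q\to0, \tag{13}$$

where $\mathcal N=\mathbb C^3/TC$ is the normal bundle. As $\deg\mathcal N=4$, the line bundle $\mathcal Q$ has degree 5. We identify $\mathcal N$ smoothly with the orthogonal complement of $TC$.

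Choose a formal map with $\iota(s_a-Bm)=P_a(m)$. Suppose that $T_i\circ\iota=h^N\rho_i+O(h^{N+1})$ for $i=1,2,3$, with $N\geq1$. Write

$$\bar\partial\iota=\mu\,\partial\iota+\lambda,\qquad \lambda\in\mathcal N,\quad \mu=O(h).$$

Then $dT_i(\lambda)=(\bar\partial-\mu\partial)(T_i\circ\iota)=O(h^N)$. By (13), $\lambda=O(h^N)$, and $(\bar\partial\rho_i)$ lies in the image of $\mathcal N$.

Hence the image of $(\rho_i)$ in $\mathcal Q$ is a finite holomorphic section. By (12) it vanishes at all the points $s_a-Bm$. Since $\deg\mathcal Q<6$, it is zero.

So $(\rho_i)$ is the image of a finite section $\xi$ of $\mathcal N$, which vanishes at the points $s_a-Bm$. Replacing $\iota$ by $\iota-h^N\xi$ increases $N$. In the limit $T_i\circ\iota=0$ and $\lambda=0$, so $\iota$ is a formal curve.

For the last assertion, note that $u+\ln(1+\psi)$ satisfies (iii) with the same $P_a$. Its wave functions are $1$ and $\psi_k/(1+\psi)$, $k\ne0$. $\square$

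### 3.3 Solitons and the dispersion relation

Let $x_1,y_1,\dots,x_N,y_N$ be points of the universal cover of $C$ with distinct images in $C$. Since $E$ does not depend on $o$, we may assume that none of them lies over $o$. Put $k_a=A(x_a)-A(y_a)$ and let $\mathsf E$ be the prime form.

**Proposition 2.** *For arbitrary constants $c_a$, the formula*

$$e^{v(n)}=\sum_{I\subset\{1,\dots,N\}}\ \prod_{a\in I}hc_ae^{k_a\cdot n}\prod_{\substack{a,b\in I\\ a<b}}\frac{\mathsf E(x_a,x_b)\,\mathsf E(y_a,y_b)}{\mathsf E(x_a,y_b)\,\mathsf E(y_a,x_b)} \tag{14}$$

*defines a solution of (4).*

*Proof:* Put

$$S(x,y)=\frac{\theta(p+A(x)-A(y))}{\theta(p)\,\mathsf E(x,y)}.$$

Fay's identity [16, Corollary 2.19] states that

$$\det\big(S(x_a,y_b)\big)=\frac{\theta(p+\sum k_a)}{\theta(p)}\;\frac{\prod_{a<b}\mathsf E(x_a,x_b)\mathsf E(y_b,y_a)}{\prod_{a,b}\mathsf E(x_a,y_b)} .$$

Put $\gamma_a=hc_a\mathsf E(x_a,y_a)$. Expanding in principal minors gives

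$$T_u=\theta\det\big(\delta_{ab}+\gamma_aS(x_a,y_b)\big).$$

Border this matrix by the row $S(x,y_b)$, the column $\gamma_aS(x_a,y)$ and the corner $S(x,y)$. Let $\Psi_{xy}$ be $\theta$ times the resulting determinant. Define $\Psi_{xx',yy'}$ in the same way, by bordering twice. By Fay's identity each of these has the form $T[g]$ with $g\in\mathcal E[h]$. The Desnanot–Jacobi identity gives

$$\Psi_{xy}\Psi_{x'y'}-\Psi_{xy'}\Psi_{x'y}=T_u\Psi_{xx',yy'}. \tag{15}$$

Fix a point of $\hat C$ and take general $x',y'$. By (F2), $\Psi_{x'y'}$ is invertible near this point. By (F1), the functions $T_u$ and $\Psi_{x'o}$ reduce at $h=0$ to independent local equations of $\hat C$. Identity (15) with $y=o$ shows that every $\Psi_{xo}$ lies in the ideal generated by these two functions.

Hence there is a unique series $\iota=\iota_0+O(h)$, with corrections in $\mathcal N$, on which $T_u$ and all the $\Psi_{xo}$ vanish. Its coefficients are finite. Indeed, they are recovered recursively through (13) from $T_u$, $\Psi_{t_2o}$ and $\Psi_{t_3o}$, with $t_2,t_3$ general.

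Locally, two holomorphic functions with independent differentials vanish on $\iota$. So $\iota$ is a formal curve, and Theorem 2 applies. $\square$

If all $\operatorname{Re}k_a=0$, then $v$ is bounded and holomorphic in $h$ near $0$. In that case (14) solves (4) for small numerical values of $h$ as well.

For $v=he^{k\cdot n}$, write $E(n)=h\,\sigma(k)e^{k\cdot n}+O(h^2)$.

**Proposition 3.** *The symbol $\sigma$ is a second-order theta function with divisor $C-C$.*

*Proof:* Let $\mathcal T\subset J\setminus\Theta$ be the Leray tube over $C^+$. For small finitely supported $v$,

$$E(0)=(2\pi\mathrm i)^{-2}\int_{\hat{\mathcal T}}e^{u(0)}\,\Omega/T_u.$$

Linearise, and sum over translates using (6). This gives

$$\sigma(k)=\frac1{4\pi^2}\int_{\hat{\mathcal T}}\frac{\theta(p+k)}{\theta(p)^2}\,\Omega=\frac1{4\pi^2}\int_{\mathcal T}\frac{\theta(p+k)\,\theta(p-k)}{\theta(p)^2}\,\Omega .$$

So $\sigma$ is a second-order theta function. It vanishes on $C-C$ by Proposition 2 with $N=1$. By (F4), it remains to show that $\sigma\not\equiv0$.

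Suppose that $\sigma(k)=0$ for some $k\notin C-C$. The first step of the proof of (i)⇒(ii) gives a finite holomorphic section $\iota_1$ of $\mathcal N$ with $d\theta(\iota_1)=-\theta(p+k)$. The right-hand side is nonzero by (F3). Hence $H^0(\mathcal N\otimes\mathcal O_k)\ne0$.

Now $\mathcal N\cong\mathcal N^*\otimes K_C$, and $\mathcal N^*$ is the kernel of the evaluation map $H^0(K_C)\otimes\mathcal O\to K_C$. Therefore $H^0(\mathcal N\otimes\mathcal O_k)$ is the kernel of the multiplication map

$$H^0(K_C)\otimes H^0(K_C\otimes\mathcal O_k)\to H^0(K_C^2\otimes\mathcal O_k).$$

Since $k\notin C-C$, the system $|K_C\otimes\mathcal O_k|$ is a pencil without base points. By the base-point-free pencil trick, this kernel is $H^0(\mathcal O_{-k})=0$. This is a contradiction. $\square$

This completes the proof of Theorem 1(b).

## 4 Limiting cases

### 4.1 The dispersionless limit

Let $U(x)$ be a smooth function on $\mathbb R^3$. Assume that its Hessian $U''$ is uniformly close to $B$ and that its higher derivatives are bounded. Put $u(n)=\epsilon^{-2}U(x+\epsilon n)$ and evaluate $F$ and $E$ at the site $0$.

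**Proposition 4.** *As $\epsilon\to0$, there are asymptotic expansions*

$$F=f(U'')+\epsilon F_1+\epsilon^2F_2+\dots,\qquad \epsilon^{-2}E=\sum_{i\le j}\Big(\frac{\partial f}{\partial U_{ij}}\Big)_{ij}+\epsilon^2E_2+\epsilon^4E_4+\dots \tag{16}$$

*The higher terms are polynomials in the derivatives of $U$ of order at least three, with coefficients holomorphic in $U''$. The density $f$ is given by (5), and its characteristic quartic at $B$ is $C$.*

*Proof:* Modulo affine functions,

$$u(n)\sim\tfrac12n\cdot U''n+\sum_{j\ge1}\frac{\epsilon^j}{(j+2)!}(n\cdot\partial)^{j+2}U .$$

The $\epsilon$-derivatives of this function grow at most polynomially in $n$. The Gaussian bounds therefore allow us to expand $F$ and $E$ in Taylor series in $\epsilon$.

The leading term $f(B')$ is the value of $F$ on $u=\frac12n\cdot B'n$. For this $u$, formula (9) gives $\phi_u(p-Bm)=\phi_u(p)-B'm$. So $\phi_u$ descends to a map from $J$ to the Jacobian $J'$ with period matrix $B'$, and takes $\Theta$ to $\Theta'$.

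By continuity in $B'$, the boundary of $\phi_u(\Gamma)$ is homologous in $\Theta'$ to the Ceresa cycle of $J'$. Since $\Omega$ vanishes on $\Theta'$, we obtain (5). Changing $\Gamma$ adds a period of $\Omega$. This is a linear combination of the minors of $B'$, hence a null Lagrangian.

Integrating Proposition 1 over $x$ shows that $\epsilon^{-2}E$ is the variational derivative of $\int F\,dx$. This gives the leading term of the second expansion.

The involution $p\mapsto-p$ corresponds to $u(n)\mapsto u(-n)$. It changes the sign of $\omega_u$ and exchanges $C^+$ with $C^-$. By (10) it preserves $E(0)$, so only even powers of $\epsilon$ occur in $E$.

Finally, the symbol of $\epsilon^{-2}E$ linearised at $U''=B$ is $\epsilon^{-4}\sigma(\epsilon k)$. By Proposition 3 and (F4), its limit is a nonzero quartic form defining $C$. $\square$

### 4.2 The trinodal limit

Let $\{i,j,l\}=\{1,2,3\}$ and $\triangle_{123}=\triangle_1\triangle_2\triangle_3$. Put

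$$w_j=1-e^{\triangle_i\triangle_lu},\qquad \zeta=w_1w_2w_3,$$

$$\chi=1-w_1-w_2-w_3-e^{(\triangle_1\triangle_2+\triangle_1\triangle_3+\triangle_2\triangle_3+\triangle_{123})u}.$$

Let $q$ be a root of $q^2-\chi q+\zeta=0$. With $\epsilon=1$, the Euler–Lagrange expression of the dilogarithmic Lagrangian of [1, Section 4.4] is

$$D[u]=\sum_{j}\triangle_i\triangle_l\ln\Big(1+\frac q{w_j}\Big)-\triangle_{123}\Big(\ln\frac\zeta q+(\triangle_1+\triangle_2+\triangle_3)u\Big). \tag{17}$$

Here we have collected the terms that are linear in $u$. Note that $D$ does not involve the diagonal entries of $B$.

Let $C$ degenerate to a trinodal quartic, with the vanishing cycles as $a$-cycles. The normalisation of the limit is $\mathbb P^1$. We assume that the pairs of points $r_j^0,r_j^\infty$ over the nodes are in general position.

**Proposition 5.** *For $v\in h\mathcal E[[h]]$, the series $E(n)$ converges coefficientwise to $D[u](n-\mathbf 1)$, for one of the two roots $q$. Here $\mathbf 1=(1,1,1)$.*

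*Proof:* We use the standard degeneration formulas [16, Chapter III]. One has $\operatorname{Re}B_{jj}\to-\infty$, while the other entries of $B$ converge. In the coordinates $z_j=e^{p_j+B_{jj}/2}$, the function $\theta$ tends to

$$\theta_0=\sum_{e\in\{0,1\}^3}e^{\sum_{i<j}B_{ij}e_ie_j}z^e .$$

Away from the nodes, a fundamental domain of $\hat C$ tends to a rational curve $z_j=c_j(s-r_j^0)/(s-r_j^\infty)$ on the surface $\theta_0=0$. Its translates form one such curve for each unit cube of the lattice.

*Step 1: localisation.* Take a general constant vector $\nu^0$. On the limit curve, $d\theta_0(\nu^0)$ has three zeros, none of them over a node. Since $\deg L=3$, all zeros of $d\theta(\nu^0)$ on $C^+$ eventually lie in small discs around these points.

Choose $\nu$ proportional to $\nu^0$ outside the discs and convergent on the discs. Use in (11) the map $\iota$ obtained by correcting $\iota_0$ along $\nu$. Outside the discs and their translates $\iota$ is holomorphic, so $\iota^*\omega_u=0$ there. On the discs the integrands converge, with a uniform Gaussian bound on the sum over translates.

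Drop the diagonal of $B$ from $u$ and put $\tau=e^u$. After a constant rescaling of $z$, the limit of $T_u$ on the $m$th translate is proportional to

$$T_m=\sum_{e\in\{0,1\}^3}\tau(m+e)z^e.$$

Only the eight cubes $m=n-e$ containing $n$ contribute to the limit. Thus

$$\lim E(n)=\frac1{2\pi\mathrm i}\sum_e\int_{\mathbb P^1}\iota^*\omega_e,\qquad \omega_e=\operatorname{Res}\frac{\tau(n)z^e\,\Omega}{T_{n-e}}. \tag{18}$$

The background curves of two adjacent cubes meet their common face at the same point. Both are moved along $\nu^0$ until the same face polynomial vanishes. So the perturbed curves also meet that face at the same point.

*Step 2: determinantal form.* At $h=0$, the surface $T_m=0$ in $(\mathbb P^1)^3$ is a smooth del Pezzo surface of degree six. Our curve has tridegree $(1,1,1)$, so its self-intersection is 1. Its linear system maps the surface birationally onto $\mathbb P^2$ and takes the curve to a line.

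Each $z_j$ has degree one on lines, so $z_j=-y_j/\ell_j$ for linear forms $y_j,\ell_j$. The $y_j$ are independent, because the curves $z_j=0$ meet pairwise but have no common point. Writing $\ell=Ky$ and $z=\operatorname{diag}(z_j)$, we obtain

$$T_m=\tau(m)\det(1+zK).$$

Comparing principal minors gives

$$K_{jj}=e^{\triangle_ju(m)},\qquad w_j=\frac{K_{il}K_{li}}{K_{ii}K_{ll}},\qquad q=-\frac{K_{13}K_{32}K_{21}}{K_{11}K_{22}K_{33}},\qquad \frac\zeta q=-\frac{K_{12}K_{23}K_{31}}{K_{11}K_{22}K_{33}} .$$

This selects the root $q$. The root is simple for general data, so $K$ and the kernel vector $y$ extend to all orders in $h$.

For the vertex $e$, put $Z_j=z_j^{1-2e_j}$, and exchange $y_j$ with $\ell_j$ whenever $e_j=1$. This replaces $K$ by its principal pivot transform $K^e$, and $T_m=\tau(n)z^e\det(1+ZK^e)$. The form $\omega_e$ has simple poles on the three lines $y_j=0$ only. Its behaviour at $Z_1=Z_2=0$ gives

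$$\omega_e=-(-1)^{|e|}\,d\ln\frac{y_1}{y_3}\wedge d\ln\frac{y_2}{y_3}.$$

*Step 3: integration.* Let $r_j\in\mathbb P^1$ be the point where $Z_j=0$. Along $\iota$, the ratios $y_1/y_3$ and $y_2/y_3$ equal their values at $h=0$ times $e^{G_1}$ and $e^{G_2}$, with $G_1,G_2$ smooth.

For a meromorphic form $\beta$ with simple poles, $\int dG\wedge\beta=-2\pi\mathrm i\sum G\operatorname{res}\beta$. Hence

$$\frac1{2\pi\mathrm i}\int_{\mathbb P^1}\iota^*\omega_e\equiv-(-1)^{|e|}\ln\Big[\frac{y_2}{y_3}(r_1)\,\frac{y_3}{y_1}(r_2)\,\frac{y_1}{y_2}(r_3)\Big],$$

where $\equiv$ means equality up to a term independent of $h$.

At $r_1$ we have $y_1=0$, so $y_2/y_3=-K^e_{23}/(Z_2^{-1}+K^e_{22})$. The other two ratios are obtained by cyclic permutation. Each denominator depends only on the vertex $n$, the face, and the point of the curve on that face. The two cubes sharing a face have opposite signs $(-1)^{|e|}$. So the denominators cancel in (18), and

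$$\lim E(n)\equiv-\sum_e(-1)^{|e|}\ln\big(K^e_{12}K^e_{23}K^e_{31}\big). \tag{19}$$

The pivot formulas give

$$K^e_{12}=\pm\frac{\tau(m)}{\tau(n)}\,K_{12}\Big[K_{33}\Big(1+\frac q{w_3}\Big)\Big]^{e_3},$$

and cyclically. The logarithm in (19) is therefore, up to a constant, the value at $m=n-e$ of

$$\ln\frac\zeta q+\sum_je_j\ln\Big(1+\frac q{w_j}\Big)+\sum_j(1+e_j)\triangle_ju+3u-3u(n).$$

For any function $g$ on $\mathbb Z^3$,

$$\sum_e(-1)^{|e|}g(n-e)=\triangle_{123}\,g(n-\mathbf 1),\qquad \sum_e(-1)^{|e|}e_j\,g(n-e)=-\triangle_i\triangle_l\,g(n-\mathbf 1).$$

Substituting into (19), the terms $\pm3\triangle_{123}u$ cancel and we obtain (17) at $n-\mathbf 1$. Both sides vanish at $h=0$, so they are equal. $\square$

This completes the proof of Theorem 1.

## 5 Appendix

Here we prove the Lemma of Section 3.1. Different exponents can be treated separately, so fix $k_0\in M$.

Let $R$ be the ring of germs of holomorphic functions of $k$ at $k_0$. Let $R^\vee$ be the module of linear functionals on $R$ that kill a power of the maximal ideal. The functor $\operatorname{Hom}_R(\cdot,R^\vee)$ is exact on finitely generated modules. The map $\ell\mapsto\ell(e^{k\cdot n})$ identifies $R^\vee$ with the exponential polynomials of exponent $k_0$.

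Let $\mathcal L$ be the family $L_k$ over $R$. Finite sections of $L$ with exponent $k_0$ are the sections of $\mathcal L\otimes_RR^\vee$. Likewise, finite sections of $K_C\otimes L^{-1}$ with exponent $-k_0$ are the sections of $K_C\otimes\mathcal L^{-1}\otimes_RR^\vee$.

By cohomology and base change [20, §5], the cohomology of $\mathcal L$, tensored with any module of finite length, is computed by a complex $V^0\to V^1$ of free $R$-modules. We may take their ranks to be $h^0(L_{k_0})$ and $h^1(L_{k_0})$. The section $\theta(p+k)$ extends this complex to

$$R\xrightarrow{\ \theta\ }V^0\longrightarrow V^1. \tag{20}$$

We claim that (20) and its transpose are both exact in the middle.

If $k_0\notin\Sigma$, then $V^1=0$ and $\theta$ is an isomorphism, by (F3).

If $k_0\in\Sigma$, the second map is $(a,b):R^2\to R$. The common zero set of $a$ and $b$ is $\Sigma$, which has codimension two. So $a,b$ is a regular sequence, and $\theta=c\,(-b,a)$ for some $c\in R$. If $c$ were not a unit, then $\theta(p+k)|_{C^+}$ would vanish identically for all $k$ on a surface, contrary to (F3). Thus (20) is the Koszul complex of $a,b$, which is self-dual. The claim follows.

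**Part (a).** The tensor product of (20) with $R^\vee$ is obtained by applying $\operatorname{Hom}_R(\cdot,R^\vee)$ to the transpose. So it is exact in the middle. This says that every holomorphic section of $\mathcal L\otimes_RR^\vee$ has the form $\ell(\theta(p+k))$. That is $T[g]|_{\hat C}$ with $g(n)=\ell(e^{k\cdot n})$.

**Part (b).** Serre duality and the exactness of (20) give

$$H^1(C,K_C\otimes\mathcal L^{-1}\otimes_RR^\vee)=\operatorname{Hom}_R(R\,\theta,R^\vee)=R^\vee .$$

Write $\alpha$ as a finite sum of terms $\ell(\alpha_k)$, where $\alpha_k$ is a family of $L_k^{-1}$-valued forms. The class of $\alpha$ is the functional

$$r\mapsto\sum\ell\Big(r(k)\int_C\theta(p+k)\,\alpha_k\Big).$$

Summing over translates with the help of (6) gives

$$\int_{\hat C}e^{u_0(n)+n\cdot p}\,\alpha_k=e^{-n\cdot k}\int_C\theta(p+k)\,\alpha_k .$$

So the hypothesis says that this functional kills all the functions $e^{-n\cdot k}$. They span $R$ modulo any power of the maximal ideal. Hence the class of $\alpha$ vanishes, and $\alpha=\bar\partial\beta$ with $\beta$ finite. $\square$

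## 6 Concluding remarks

We end with the limits of these results and some questions.

- The Lagrangian and equation (4) are defined analytically, but Theorem 2 is a statement about formal series. We have not proved that the wave functions converge for general solutions.

- We have not classified the integrable densities (1), nor shown that the deformation (16) is unique.

- Only the trinodal degeneration was computed. Quartics with one or two nodes should give lattice Lagrangians built from curves of genus two and one. Cuspidal degenerations should give differential-difference versions, as in Cases 2 and 3 of [1].

## References

1. L. Xue, E.V. Ferapontov, M.V. Pavlov, On a class of 3D second-order integrable Lagrangians and their dispersive deformations, arXiv:2608.15155.
2. L. Xue, E.V. Ferapontov, M.V. Pavlov, Lagrangian formulation of the Darboux system, arXiv:2603.05211.
3. E.V. Ferapontov, M.V. Pavlov, L. Xue, Second-order integrable Lagrangians and WDVV equations, arXiv:2007.03768.
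4. E.V. Ferapontov, K.R. Khusnutdinova, S.P. Tsarev, On a class of three-dimensional integrable Lagrangians, arXiv:nlin/0407035.
5. E.V. Ferapontov, A.V. Odesskii, Integrable Lagrangians and modular forms, J. Geom. Phys. 60 (2010).
6. A. Collino, G.P. Pirola, The Griffiths infinitesimal invariant for a curve in its Jacobian, Duke Math. J. 78 (1995).
7. R. Hain, The rank of the normal functions of the Ceresa and Gross–Schoen cycles, arXiv:2408.07809.
8. H. Deng, A two-parameter family of genus three curves with generic Hodge group and torsion Ceresa normal function, arXiv:2612.39498.
9. H. Clemens, Cohomology and obstructions II: curves on K-trivial threefolds, arXiv:math/0206219.
10. S. Bloch, Semi-regularity and de Rham cohomology, Invent. Math. 17 (1972).
11. B. Eynard, M. Mariño, A holomorphic and background independent partition function for matrix models and topological strings, J. Geom. Phys. 61 (2011).
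12. I.M. Krichever, The τ-function of the universal Whitham hierarchy, matrix models and topological field theories, arXiv:hep-th/9205110.
13. A. Odesskii, A simple construction of integrable Whitham type hierarchies, arXiv:1306.6366.
14. R. Kenyon, R. Pemantle, Principal minors and rhombus tilings, arXiv:1404.1354.
15. A.I. Bobenko, W.K. Schief, Discrete line complexes and integrable evolution of minors, arXiv:1410.5794.
16. J.D. Fay, Theta Functions on Riemann Surfaces, Lecture Notes in Math. 352, Springer, 1973.
17. C. Birkenhake, H. Lange, Complex Abelian Varieties, 2nd ed., Springer, 2004.
18. G.E. Welters, The surface C−C on Jacobi varieties and second order theta functions, Acta Math. 157 (1986), 1–22.
19. F. Cléry, C. Faber, G. van der Geer, Concomitants of ternary quartics and vector-valued Siegel and Teichmüller modular forms of genus three, arXiv:1908.04248.
20. D. Mumford, Abelian Varieties, Oxford University Press, 1970.
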